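\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\DB}{\mathrm{DB}}
\newcommand{\Kautz}{\mathrm{Kautz}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Critical groups of de Bruijn and Kautz graphs: a short proof]
{Critical groups of generalized de Bruijn and Kautz graphs and
circulant matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Hollmann and Pasechnik decomposed the critical groups of the
generalized de Bruijn graphs $\DB(n,d)$ and the generalized Kautz graphs
$\Kautz(n,d)$ into cyclic factors. We give a short elementary proof of
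their theorem, for both families at once. A greedy choice of edges in an
auxiliary graph gives generators of the sand dune group, and one
triangular substitution turns them into generators of the critical group.
We also give a short proof of the relation between $\DB(n,p)$ and
circulant matrices over $\F_p$.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{critical group} of a directed graph is the torsion part of the
cokernel of its Laplacian. For a connected Eulerian graph it is also called
the \emph{sandpile group}, and its order counts the directed spanning trees
with a given root. See \cite{HLMPPW} for background.

Levine \cite{Le} found this group for the binary de Bruijn graphs and for
a family of Kautz graphs, and Bidkhori and Kishore \cite{BK} found it for
all classical de Bruijn and Kautz graphs. Chan \cite{Ch} treated the
generalized de Bruijn graphs $\DB(n,2)$; see the account in \cite{DP}. The
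result for all $\DB(n,d)$ and $\Kautz(n,d)$ was announced by Chan, Hollmann
and Pasechnik in \cite{CHP1} and proved in \cite{CHP2}, which contains the
only proof known to us. There the critical group is embedded in a larger
\emph{sand dune group}, and both groups are split into two parts. For the
first part one determines the image and kernel of multiplication by $d$,
and then argues by induction. For the second part one constructs a basis
separately.

Here we keep the embedding, which we prove again, and replace the rest.
The order of the sand dune group is a determinant that can be written down
at sight. It is therefore enough to find generators that are killed by the
right integers, since independence then follows by counting. We find them
by choosing edges as in Kruskal's algorithm \cite{Kr}, and pass to the
critical group by a single lemma that applies to all of them. The proof
does not split the groups, compare different values of $n$, or verify any
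independence directly. Two further ingredients have precursors in
\cite{CHP2}: the differences in our set $B_0$ are of the kind used there
for the kernel of $d$, and Lemma~\ref{lift} is a version of the correction
of generators made there for $\gcd(n,d)=1$.

The interest in these groups comes partly from their connection with
circulant matrices, necklaces and normal bases of finite fields
\cite{CHP1,DP,FG}. In the last section we derive the isomorphisms of
\cite{CHP1,CHP2} on which this connection rests. No result from the papers
cited is used in the proofs.

\section{Preliminaries}

Let $G$ be a directed graph on $n$ vertices, with loops and multiple edges
allowed, in which every vertex has equal indegree and outdegree. Its
\emph{Laplacian} $\Delta$ is the diagonal matrix of degrees minus the
adjacency matrix. Its \emph{critical group} is the torsion subgroup of the
quotient of $\Z^n$ by the span of the rows of $\Delta$. We write
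$\Z_N=\Z/N\Z$, and say that an integer $N$ \emph{kills} an element $a$ of
an abelian group if $Na=0$.

\subsection{Generalized de Bruijn and Kautz graphs}

Both $\DB(n,d)$ and $\Kautz(n,d)$ have vertex set $\Z_n$. Their edges are
$v\to dv+i$ and $v\to -d(v+1)+i$, respectively, for $0\le i<d$. All
indegrees and outdegrees equal $d$. For $d=1$ the graphs are disjoint
unions of cycles, and the critical groups are trivial.

From now on $n\ge1$ and $|d|\ge2$. As in \cite{CHP2}, we let $S(n,d)$ be
the critical group of $\DB(n,d)$ if $d>0$, and of $\Kautz(n,|d|)$ if $d<0$.

Let $R=\Z[x]/(x^n-1)$ and $\cZ=\{a\in R: a(1)=0\}$. For $v\in\Z_n$ put
$e_v=x^v-1$ and $\epsilon_v=de_v-e_{dv}$. The $e_v$ with $v\ne0$ form a
$\Z$-basis of $\cZ$. If $\cE$ is the $\Z$-span of the $\epsilon_v$, the
\emph{sand dune group} is $\Sigma=\Sigma(n,d)=\cZ/\cE$. Thus $\Sigma$ has
generators $e_v$, $v\in\Z_n$, and defining relations
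\begin{equation}\label{rel}
e_0=0,\qquad de_v=e_{dv}.
\end{equation}
It is finite: for each $v$ there are $s<t$ with $d^sv=d^tv$, and then
$d^t-d^s$ kills $e_v$. The homomorphism
\[
\theta:\cZ\to\Z_n,\qquad \theta(e_v)=v,
\]
is onto and vanishes on $\cE$, so it is also defined on $\Sigma$.

\begin{lemma}[\cite{CHP1,CHP2}]\label{embed}
The group $S(n,d)$ is isomorphic to the kernel of $\theta:\Sigma\to\Z_n$.
\end{lemma}

\begin{proof}
Identify $\Z^n$ with $R$. Row $v$ of $\Delta$ becomes
$f_v=|d|x^v-\sum_{v\to w}x^w\in\cZ$. Let $\cF$ be the span of the $f_v$.
Summing a geometric series gives
\[
(x-1)f_v=\pm(\epsilon_{v+1}-\epsilon_v),
\]
with the sign of $d$. As $\epsilon_0=0$, we get $(x-1)\cF=\cE$.
Multiplication by $x-1$ is injective on $\cZ$, because an element of its
kernel has equal coefficients with sum zero. Hence
$\cZ/\cF\cong(x-1)\cZ/\cE$.

The group $(x-1)\cZ$ is spanned by the elements
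$(x-1)e_v=e_{v+1}-e_v-e_1$, on which $\theta$ vanishes. Modulo these
elements, $e_v\equiv ve_1$ and $ne_1\equiv0$. So $(x-1)\cZ$ has index at
most $n$ in $\cZ$, and must be the kernel of $\theta$ on $\cZ$. Thus
$\cZ/\cF$ is isomorphic to the kernel of $\theta$ on $\Sigma$. Since
$\cZ/\cF$ is finite and $R/\cZ\cong\Z$, it is the torsion subgroup of
$R/\cF$.
\end{proof}

\subsection{Invertible circulant matrices}

Let $p$ be a prime and $Q_n$ the permutation matrix of an $n$-cycle. The
map $x\mapsto Q_n$ identifies $\F_p[x]/(x^n-1)$ with the ring of $n\times n$
circulant matrices over $\F_p$. We write $C'(n,p)$ for the group of
invertible circulants that fix the all-ones vector. These are the units
$h$ of $\F_p[x]/(x^n-1)$ with $h(1)=1$. The full group of invertible
circulants is $C'(n,p)\times\F_p^*$.

\section{Main results}

Define $n_0=n$, $g_i=\gcd(n_i,d)$ and $n_{i+1}=n_i/g_i$ for $i\ge0$. Let
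$k$ be the least index with $g_k=1$, and put $m=n_k$. Then $n_i=m$ for
$i\ge k$, $\gcd(m,d)=1$, and $n=g_0\cdots g_{k-1}m$. The group $d^i\Z_n$
is cyclic of order $n_i$; in particular, $d^in_i=0$ in $\Z_n$. Put
\[
r_i=n_i-2n_{i+1}+n_{i+2}\qquad(0\le i<k).
\]
We have $r_i\ge1$, since $n_i\ge2n_{i+1}$. Telescoping twice gives, for
$t\ge0$,
\begin{equation}\label{tele}
\sum_{i=0}^{k-1}\min(i+1,t)\,r_i
=\sum_{j=0}^{t-1}\,\sum_{j\le i<k}r_i
=\sum_{j=0}^{t-1}(n_j-n_{j+1})=n-n_t .
\end{equation}

Multiplication by $d$ permutes the subgroup $M=d^k\Z_n$ of order $m$. For
$v\in M$ let $o(v)$ be the size of the orbit of $v$, and put
$N_v=|d^{o(v)}-1|$. Choose a set $V$ of representatives of the nonzero
orbits that contains $n/p^j$ for every prime power $p^j>1$ dividing $m$.
(These elements have different additive orders, so they lie in different
orbits.) For a prime $p\mid m$, let $\pi_p$ be the largest power of $p$
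dividing $m$, and set
\[
c(n/\pi_p)=\pi_p .
\]
There is one \emph{exceptional case}: if $4\mid m$ and $d\equiv3\pmod4$,
then for $p=2$ we set instead
\[
c(n/\pi_2)=\pi_2/2,\qquad c(n/2)=2 .
\]
For all other $v\in V$ set $c(v)=1$.

\begin{theorem}[Chan, Hollmann and Pasechnik]\label{main}
For all $n\ge1$ and $|d|\ge2$,
\begin{align}
\Sigma(n,d)&\cong\bigoplus_{i=0}^{k-1}\Z_{|d|^{i+1}}^{\,r_i}
\ \oplus\ \bigoplus_{v\in V}\Z_{N_v},\label{dune}\\
S(n,d)&\cong\bigoplus_{i=0}^{k-1}
\Bigl(\Z_{|d|^{i+1}/g_i}\oplus\Z_{|d|^{i+1}}^{\,r_i-1}\Bigr)
\ \oplus\ \bigoplus_{v\in V}\Z_{N_v/c(v)}.\label{pile}
\end{align}
\end{theorem}

In \cite{CHP1,CHP2} the set $V$ is taken in $\Z_m$. The isomorphism
$v\mapsto(n/m)v$ from $\Z_m$ to $M$ translates that notation into ours, and
sends $m/p^j$ to $n/p^j$. The case $d>0$ is \cite[Theorem~3.1]{CHP1}. The
case $d<0$ is the theorem on Kautz graphs, with the signed $d$ in $N_v$ as
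in \cite{CHP2}.

\begin{theorem}[Chan, Hollmann and Pasechnik]\label{circ}
If $p$ is a prime, then
\[
\Sigma(n,p)\cong C'(n,p)\qquad\text{and}\qquad
S(n,p)\cong C'(n,p)/\langle Q_n\rangle .
\]
\end{theorem}

We prove \eqref{dune} in Section~\ref{sec:dune}, \eqref{pile} in
Section~\ref{sec:pile}, and Theorem~\ref{circ} in Section~\ref{sec:circ}.
Both parts of Theorem~\ref{main} come from the following observation.

\begin{lemma}\label{count}
Let $A$ be an abelian group of order $K_1\cdots K_t$, generated by
$a_1,\dots,a_t$, where the positive integer $K_j$ kills $a_j$.
\begin{enumerate}
\item[(i)] We have $A\cong\bigoplus_j\Z_{K_j}$.
\item[(ii)] Let $\theta:A\to\Z_n$ be a surjective homomorphism. Suppose
that $c_j$ are positive divisors of $K_j$ with $c_1\cdots c_t=n$, and that
$b_j\in\langle a_1,\dots,a_{j-1}\rangle$ satisfy
\begin{equation}\label{cond}
\theta(b_j)=c_j\theta(a_j),\qquad (K_j/c_j)\,b_j=0 .
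\end{equation}
Then $\ker\theta\cong\bigoplus_j\Z_{K_j/c_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The natural surjection $\bigoplus_j\Z_{K_j}\to A$ is a map between
groups of the same order.

(ii) Let $T\subseteq\ker\theta$ be generated by the elements $c_ja_j-b_j$.
Modulo $T$, the element $c_ja_j$ lies in $\langle a_1,\dots,a_{j-1}\rangle$,
so $|A/T|\le c_1\cdots c_t=n$. Therefore $T=\ker\theta$, and
$|T|=\prod_jK_j/c_j$. Since $K_j/c_j$ kills $c_ja_j-b_j$, part (i) applies
to $T$.
\end{proof}

\section{The sand dune group}\label{sec:dune}

Let $\Psi$ be the endomorphism $e_v\mapsto e_{dv}$ of $\cZ$, so that
$\cE=(d-\Psi)\cZ$. It permutes the $m-1$ basis elements $e_v$ with
$0\ne v\in M$, in cycles of lengths $o(v)$, $v\in V$. Modulo their span it
is nilpotent, as $d^k\Z_n=M$. Its characteristic polynomial is therefore
$X^{n-m}\prod_{v\in V}(X^{o(v)}-1)$, and
\begin{equation}\label{order}
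|\Sigma|=|\det(d-\Psi)|=|d|^{n-m}\prod_{v\in V}N_v .
\end{equation}

\begin{proposition}\label{gens}
There are lists $B_0,\dots,B_{k-1}$, where $B_i$ consists of $r_i$ elements
of the form $e_{u+n_{i+1}}-e_u$, that together with the $e_v$, $v\in V$,
generate $\Sigma$.
\end{proposition}

\begin{proof}
For $0\le i\le k$, let $H_i$ be the undirected graph on $\Z_n$ with edges
\[
\{0,w\}\quad(w\in d\Z_n)\qquad\text{and}\qquad
\{u,u+n_j\}\quad(u\in\Z_n,\ 1\le j\le i).
\]
The components formed by the edges of the second kind are the residue
classes modulo $n_i$. Exactly $|d\Z_{n_i}|=n_{i+1}$ of these classes meet
$d\Z_n$, and the edges of the first kind merge them into one. So $H_i$ has
$1+n_i-n_{i+1}$ components. In particular $H_k$ is connected, and $H_{i+1}$
has $r_i$ fewer components than $H_i$. We can thus choose $r_i$ edges
$\{u,u+n_{i+1}\}$ whose addition to $H_i$ already gives the components of
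$H_{i+1}$. Let $B_i$ consist of the corresponding elements
$e_{u+n_{i+1}}-e_u$. The graph $H_0$ together with all the chosen edges is
connected.

Let $A\subseteq\Sigma$ be generated by the $B_i$ and the $e_v$, $v\in V$.
If $\{u,u'\}$ is a chosen edge, then $e_u-e_{u'}\in A$. If it is an edge of
$H_0$, then $e_u-e_{u'}\in d\Sigma$ by \eqref{rel}. Following a path from
$u$ to $0$, we see that $e_u\in A+d\Sigma$ for every $u$. So
$\Sigma=A+d\Sigma$, and by iteration $\Sigma=A+d^k\Sigma$. But $d^k\Sigma$
is generated by the $e_w$ with $w\in M$, and each of these is zero or of the
form $d^je_v$ with $v\in V$. Hence $\Sigma=A$.
\end{proof}

\begin{proof}[Proof of \eqref{dune}]
By \eqref{rel}, $N_v$ kills $e_v$. Also $d^{i+1}$ kills each member of
$B_i$, because $d^{i+1}n_{i+1}=0$ in $\Z_n$. By \eqref{tele} with $t=k$,
\[
\prod_{i=0}^{k-1}|d|^{(i+1)r_i}\prod_{v\in V}N_v
=|d|^{n-m}\prod_{v\in V}N_v ,
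\]
which is $|\Sigma|$ by \eqref{order}. Now apply Lemma~\ref{count}(i).
\end{proof}

\section{The sandpile group}\label{sec:pile}

We apply Lemma~\ref{count}(ii) to the same generators. Those in the lists
$B_i$ cause no trouble, since $\theta$ takes the constant value $n_{i+1}$
on $B_i$. For the others we need one lemma. Let $W=\{w\in V:c(w)>1\}$. This
set contains every $n/\pi_p$, and it contains $n/2$ whenever $m$ is even and
$d\equiv3\pmod 4$.

\begin{lemma}\label{lift}
For every $v\in V$ there is an element $\beta_v\in\langle e_w:w\in W\rangle$
of $\Sigma$ with $\theta(\beta_v)=v$ and $N_v\beta_v=0$.
\end{lemma}

\begin{proof}
Put $q=d^{o(v)}$. Then $q-1$ kills $v$, and hence each primary component of
$v$. By additivity it suffices to find, for each nonzero primary component
$y$, an element $\beta\in\langle e_w:w\in W\rangle$ with $\theta(\beta)=y$
and $(q-1)\beta=0$. Let $y$ have order $p^j$, so that $q\equiv1\pmod{p^j}$.

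If $p=2$ and $q\equiv3\pmod4$, then $j=1$, $y=n/2$ and $d\equiv3\pmod4$.
So $y\in W$, and $\beta=e_y$ works: $(q-1)e_y=e_{qy}-e_y=0$.

Otherwise, write $\pi_p=p^\ell$ and $w=n/p^\ell$, and put
\[
s=\frac{q^{p^{\ell-j}}-1}{q-1}
=\prod_{i=0}^{\ell-j-1}\bigl(1+q_i+\dots+q_i^{p-1}\bigr),
\qquad q_i=q^{p^i}.
\]
Here $q_i=1+z$ with $p\mid z$, and $4\mid z$ if $p=2$. So each factor is
congruent to $p+\binom p2z\equiv p\pmod{p^2}$, and $s$ is divisible by $p$
exactly $\ell-j$ times. (This is the classical lifting of the exponent.)
It follows that $sw$ has order $p^j$, so $y=\lambda sw$ for some integer
$\lambda$. It also follows that $q^{p^{\ell-j}}=1+(q-1)s\equiv1\pmod{p^\ell}$,
so that
\[
(q-1)s\,e_w=e_{q^{p^{\ell-j}}w}-e_w=0 .
\]
Take $\beta=\lambda se_w$.
\end{proof}

\begin{proof}[Proof of \eqref{pile}]
Fix a member $\alpha_i$ of each $B_i$, and put $\alpha_{-1}=0$. List the
generators of Proposition~\ref{gens} in the order of the following table,
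with $i$ increasing in the first row.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|c|c}
 &\text{generator }a_j&K_j&c_j&b_j\\ \hline
1&\alpha_i\quad(0\le i<k)&|d|^{i+1}&g_i&\alpha_{i-1}\\
2&\text{other members of }B_i&|d|^{i+1}&1&\alpha_i\\
3&e_w,\ w\in W\text{ not in row 4}&N_w&c(w)&0\\
4&e_w,\ w=n/\pi_2\text{ (exceptional case only)}&N_w&\pi_2/2&e_{n/2}\\
5&e_v,\ v\in V\setminus W&N_v&1&\beta_v
\end{array}
\]
Each $b_j$ lies in the span of the earlier generators, and
$\prod_jc_j=g_0\cdots g_{k-1}\prod_{p\mid m}\pi_p=n$. It remains to check
that $c_j\mid K_j$ and that \eqref{cond} holds.

In row 1 we have $\theta(\alpha_{i-1})=n_i=g_i\theta(\alpha_i)$, also for
$i=0$. Since $g_i\mid d$, the number $|d|^{i+1}/g_i$ is a multiple of $d^i$,
which kills $\alpha_{i-1}$. In row 2, both $a_j$ and $b_j$ are killed by
$d^{i+1}$ and have image $n_{i+1}$. In row 3, $c(w)$ is the additive order
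of $w$, and it divides $N_w$ because $N_ww=0$.

In row 4 we have $(\pi_2/2)w=n/2=\theta(e_{n/2})$. The number $N_w$ is
divisible by $\pi_2$ and by $d-1$, whose greatest common divisor is $2$.
So $N_w/(\pi_2/2)$ is a multiple of $d-1$, which kills $e_{n/2}$. Row 5 is
Lemma~\ref{lift}.

Lemmas~\ref{embed} and~\ref{count}(ii) now give
$S(n,d)\cong\bigoplus_j\Z_{K_j/c_j}$, which is \eqref{pile}. This completes
the proof of Theorem~\ref{main}.
\end{proof}

\begin{example}
For $n=12$ and $d=2$ we have $n_1=6$ and $n_2=m=3$. We may take $V=\{4\}$ and
\[
B_0=(e_7-e_1,\ e_9-e_3,\ e_{11}-e_5),\qquad
B_1=(e_4-e_1,\ e_6-e_3,\ e_8-e_5).
\]
Thus $\Sigma\cong\Z_2^3\oplus\Z_4^3\oplus\Z_3$. The generators $\alpha_0$,
$\alpha_1$, $e_4$ have $c_j=2,2,3$, and $S(12,2)\cong\Z_2^3\oplus\Z_4^2$,
in agreement with the table in \cite{DP}.
\end{example}

\section{Circulant matrices}\label{sec:circ}

\begin{proof}[Proof of Theorem~\ref{circ}]
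Here $d=p$ and $n=p^km$. Write $C'=C'(n,p)$, and regard $S=S(n,p)$ as a
subgroup of $\Sigma$ by Lemma~\ref{embed}. We compare the $p$-parts of the
groups, and then the parts of order prime to $p$.

\emph{The $p$-parts.} The $p$-part of a finite abelian group $A$ is
determined by the orders of the subgroups $A[p^t]$ of elements killed by
$p^t$. Theorem~\ref{main} and \eqref{tele} give
\[
|\Sigma[p^t]|=p^{n-n_t},\qquad
|S[p^t]|=p^{n-n_t-\min(t,k)}=p^{n-n_t}\,n_t/n .
\]
For the circulants we use the Frobenius map, as is usual for modular group
algebras. The map $h\mapsto h^{p^t}=h(x^{p^t})$ on $\F_p[x]/(x^n-1)$ is
linear, and its image has as a basis the $n_t$ monomials $x^j$ with
$j\in p^t\Z_n$. So the equation $h^{p^t}=x^j$ has $p^{n-n_t}$ solutions for
each of these $j$, and none for any other $j$. Every solution is a unit with
$h(1)=1$. As $x$ has order $n$, we obtain
\[
|C'[p^t]|=p^{n-n_t},\qquad
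|(C'/\langle x\rangle)[p^t]|=p^{n-n_t}\,n_t/n ,
\]
as required.

\emph{The parts of order prime to $p$.} Let $\overline{\F}$ be an algebraic
closure of $\F_p$, and let $\zeta\in\overline{\F}^*$ have order $m$. For a
finite abelian group $A$, the group $A^\vee=\Hom(A,\overline{\F}^*)$ is
isomorphic to the part of $A$ of order prime to $p$. Since $h(1)=1$ and
$h(\zeta^{pv})=h(\zeta^v)^p$ for $h\in C'$, the relations \eqref{rel} show
that
\[
\chi:C'\to\Sigma^\vee,\qquad \chi_h(e_v)=h(\zeta^v),
\]
is a well-defined homomorphism. If $\chi_h=1$, then $x^m-1$ divides $h-1$,
so $h^{p^k}=1$. Thus $\ker\chi$ is a $p$-group.

To see that $\chi$ is onto, let $\varphi\in\Sigma^\vee$. The value
$\varphi(e_v)^{p^k}=\varphi(e_{p^kv})$ depends only on $v$ modulo $m$, and
hence so does $\varphi(e_v)$. So there is a unique
$h\in\overline{\F}[x]$ of degree less than $m$ with
$h(\zeta^v)=\varphi(e_v)$ for all $v$. If we raise its coefficients to the
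$p$th power, the new polynomial takes the value
$\varphi(e_v)^p=\varphi(e_{pv})$ at $\zeta^{pv}$. By uniqueness it equals
$h$, so $h\in\F_p[x]$. Also $h(1)=1$, and $h$ has no root in common with
$x^n-1$. Hence $h\in C'$ and $\chi_h=\varphi$.

Finally, $\chi_x(a)=\zeta^{\theta(a)}$ for $a\in\Sigma$. So $\chi_x$
generates $(\Sigma/S)^\vee$, which is the kernel of the restriction map
$\Sigma^\vee\to S^\vee$. This map is onto, as $\overline{\F}^*$ is
divisible. We have thus obtained surjections $C'\to\Sigma^\vee$ and
$C'/\langle x\rangle\to S^\vee$ whose kernels are $p$-groups. They identify
the parts of order prime to $p$ of $C'$ and $C'/\langle x\rangle$ with
$\Sigma^\vee$ and $S^\vee$.
\end{proof}

\end{document}
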